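\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\alb}{\operatorname{Alb}}
\newcommand{\tsum}{\textstyle{\sum}}

\begin{document}

\title[Openness of projectivity]{Openness of projectivity in mixed and positive characteristic}
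\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper algebraic space of characteristic 0 with rational singularities is projective if it has a projective reduction. In a family of such spaces over $\z$, projectivity is an open condition away from finitely many primes. In a fixed characteristic $p$, openness is equivalent to the specialization of numerical equivalence of 1-cycles, and so it follows from the Tate conjecture for divisors.
\end{abstract}

\maketitle

Reduction modulo $p$ can turn a non-projective variety into a projective one. There are normal, proper surfaces over number fields that are not projective although almost all of their reductions are; see Example~\ref{surf.exmp}. These surfaces have a non-rational singular point.

Over a field of characteristic 0, Koll\'ar proved that projectivity is an open condition if the general fibers have 1-rational singularities \cite[Thm.2 and Cor.3]{Kol21}. His proof rests on singular cohomology, and \cite[Question~4]{Kol21} asks what happens in positive or mixed characteristic. I know of no later work on this question. The nearest results are the projectivity criteria of Villalobos-Paz \cite{VP21}, which are in characteristic 0, and the theorem of S.~Li \cite{Li20} that a smooth, proper rigid space with projective reduction has a proper Picard variety.

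Here the question is answered affirmatively in mixed characteristic and, for any given family over $\z$, in all but finitely many positive characteristics. For a fixed $p$ and arbitrary families I do not have an unconditional answer. Instead, that case is shown to be equivalent to an open problem on 1-cycles.

The basic case is a family over a discrete valuation ring (DVR). We write $X_{\bar s}$ for the geometric fiber over a point $s$.

\begin{thm}\label{dvr.thm}
Let $R$ be a DVR and $X\to \spec R$ a proper morphism of algebraic spaces, with special fiber $X_0$ and generic fiber $X_\eta$. Assume that
\begin{enumerate}
\item $\red X_0$ is projective,
\item $X_{\bar\eta}$ has 1-rational singularities (Definition~\ref{rtl.defn}), and
\item $X_\eta$ has characteristic 0.
\end{enumerate}
Then $X_\eta$ is projective.
\end{thm}

{\it Remarks} (\ref{dvr.thm}.4) The residue characteristic and the singularities of $X_0$ are arbitrary. Thus a smooth, proper, non-projective variety over a number field has no projective reduction, for any prime and any proper model.

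(\ref{dvr.thm}.5) In Theorems~\ref{dvr.thm}, \ref{gen.thm} and \ref{almost.thm} one can replace `has 1-rational singularities' by `is normal and $\q$-factorial.' The proofs cover both cases.

\medskip

{\it Idea of proof.} The plan is that of \cite{Kol21}. An ample class on $\red X_0$ extends to a cohomology class $\Theta$ on $X_{\bar\eta}$, which satisfies Seshadri's inequality because multiplicities can only go up under specialization. We use $\ell$-adic cohomology. The inequality still makes sense: the degree of $\Theta$ on a curve is computed on $X_0$, so it is a rational number.

We then need a line bundle with the same degrees as $\Theta$. It is found on an alteration of $X_{\bar\eta}$, by comparing numerical and homological equivalence of 1-cycles. This is the only step that uses (\ref{dvr.thm}.3). To bring the line bundle back to $X_{\bar\eta}$, we extend \cite[12.1.4]{KM92} to all characteristics.

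\medskip

For the general version, say that a smooth, projective variety satisfies $(D_\ell)$ if every numerically trivial 1-cycle on it has trivial $\ell$-adic cohomology class.

\begin{thm}\label{gen.thm}
Let $g:X\to S$ be a proper morphism of Noetherian algebraic spaces and $S^*\subset S$ a subset that is stable under generization. Assume that
\begin{enumerate}
\item $\red X_0$ is projective for some $0\in S$,
\item $X_{\bar s}$ has 1-rational singularities for $s\in S^*$, and
\item if $s\in S^*$ has characteristic $p>0$ then, for some $\ell\neq p$, each component of $X_{\bar s}$ is rationally dominated by a variety that satisfies $(D_\ell)$.
\end{enumerate}
Then there are an open neighborhood $0\in U\subset S$ and finitely many disjoint, locally closed subspaces $S_i\subset U$ that cover $U\cap S^*$, such that each $X\times_SS_i\to S_i$ is projective.
\end{thm}

{\it Remark \ref{gen.thm}.4.} No flatness is assumed. Condition (\ref{gen.thm}.3) is empty if $S^*$ consists of points of characteristic 0. By Lemma~\ref{D.lem} it also holds for fibers dominated by a product of curves, surfaces and abelian varieties, for instance for unirational fibers and uniruled 3-folds.

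\medskip

In a family of finite type over $\z$, condition (\ref{gen.thm}.3) is needed only at finitely many primes.

\begin{thm}\label{almost.thm}
Let $g:X\to S$ be a proper morphism of algebraic spaces of finite type over $\z$. Let $S^*\subset S$ be an open subset such that $X_{\bar s}$ has 1-rational singularities for every $s\in S^*$ of characteristic 0. Then there is an integer $N>0$ with the following properties.
\begin{enumerate}
\item The conclusion of Theorem~\ref{gen.thm} holds for $S^*[1/N]$ and for every $0\in S$ such that $\red X_0$ is projective. In particular, $\{s\in S^*[1/N]: X_s \mbox{ is projective}\}$ is open.
\item Let $s\in S^*[1/N]$ and let $X'$ be any proper algebraic space over a DVR whose geometric generic fiber is a base change of $X_{\bar s}$. If $\red X'_0$ is projective, then so is $X_s$.
\end{enumerate}
\end{thm}

Note that in (\ref{almost.thm}.2) the degeneration $X'$ need not be related to $g$. The next result identifies what is missing at the remaining primes.

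\begin{thm}\label{equiv.thm}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item Theorem~\ref{gen.thm} holds without (\ref{gen.thm}.3) whenever $S$ is of finite type over a field of characteristic $p$, $S^*$ is open and dense, $g$ is flat over $S^*$ and $X_0$ is projective.
\item Theorem~\ref{gen.thm} holds without (\ref{gen.thm}.3) for every $S$ of characteristic $p$.
\item Let $R$ be a complete DVR of characteristic $p$ with algebraically closed residue field, and $Y$ a projective, strictly semistable $R$-scheme with geometrically connected generic fiber. Then every numerically trivial 1-cycle on $Y_\eta$ specializes to a numerically trivial 1-cycle on $Y_0$.
\end{enumerate}
They hold if, for some $\ell\neq p$, the $\ell$-adic Tate conjecture for divisors holds on smooth, projective surfaces over finite fields of characteristic $p$.
\end{thm}

{\it Remark \ref{equiv.thm}.4.} Statement (\ref{equiv.thm}.1) is the characteristic $p$ case of \cite[Question~4]{Kol21}. Statement (\ref{equiv.thm}.3) is close to the 1-cycle case of a conjecture of Kahn \cite{Kah24}, and as far as I know it is open even for smooth $Y$. If it fails, we construct a counterexample to (\ref{equiv.thm}.1) in which $X$ is a scheme and the general fibers are 3-folds with rational singularities.

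\begin{exmp}\label{surf.exmp}
This is an arithmetic form of \cite[Exmp.6]{Kol21}. Let $E$ be a smooth plane cubic over a number field. Choose $x_1,\dots,x_{10}\in E$ such that $\o_E(1)$ and the $\o_E(x_i)$ are linearly independent in $\pic(E)\otimes\q$. Blow up the $x_i$ and contract the birational transform of $E$. Every line bundle on the resulting algebraic space is numerically trivial, yet almost all of its reductions are projective by \cite[2.9]{Art62}. So Theorems~\ref{dvr.thm} and \ref{almost.thm} fail for normal fibers in general.
\end{exmp}

\section{Seshadri classes}

By a {\it curve} we mean an integral, closed subspace of dimension 1. Projectivity of a proper algebraic space over a field is not affected by field extensions.

\begin{defn}\label{sesh.defn}
Let $X$ be a proper algebraic space over an algebraically closed field $k$, and $\ell$ a prime that is invertible in $k$. For $\Theta\in H^2(X,\q_\ell(1))$ and a curve $C\subset X$, let $(\Theta\cdot C)$ be the image of $\Theta$ in $H^2(C,\q_\ell(1))=\q_\ell$. We call $\Theta$ an ($\ell$-adic) {\it Seshadri class} if there is an $\epsilon>0$ such that
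$$
(\Theta\cdot C)\in\q \quad\mbox{and}\quad (\Theta\cdot C)\geq \epsilon\cdot\mult_xC
$$
for every curve $C\subset X$ and every $x\in C$.
\end{defn}

Seshadri's criterion says that a line bundle $L$ is ample iff $c_1(L)$ is a Seshadri class; see \cite[I.7.1]{Har70} for schemes and \cite[Thm.8]{Kol21} for algebraic spaces.

\'Etale cohomology ignores nilpotents, so $X$ has a Seshadri class for every $\ell$ if $\red X$ is projective. If $k'\supset k$ is algebraically closed, then $X$ and $X_{k'}$ have the same cohomology, and a Seshadri class on $X_{k'}$ is also one on $X$.

Now let $R$ be a complete DVR with fraction field $K$ and algebraically closed residue field, and let $X$ be proper over $R$. By proper base change \cite[Sec.18.5]{LMB00}, every $\Theta_0\in H^2(X_0,\q_\ell(1))$ extends uniquely to $X$. Let $\Theta$ be the resulting class on $X_{\bar K}$.

\begin{lem}\label{spec.lem}
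Let $C\subset X_{\bar K}$ be a curve, $x\in C$ a closed point and $\sum m_iC_i$ the specialization of $C$ to $X_0$. Then
\begin{enumerate}
\item $(\Theta\cdot C)=\sum m_i(\Theta_0\cdot C_i)$, and
\item $\mult_xC\leq\sum m_i\mult_{x_0}C_i$ for some $x_0\in X_0$.
\end{enumerate}
Hence if $\Theta_0$ is a Seshadri class, then so is $\Theta$.
\end{lem}

Proof. A finite extension of $K$ does not change the residue field, so we may assume that $C$ and $x$ are defined over $K$. The closure $B\subset X$ of $C$ is flat over $R$. Its special fiber $B_0$ is a 1-dimensional projective scheme with cycle $\sum m_iC_i$.

We may assume that $\Theta_0$ has $\z_\ell$-coefficients. Fix $n$. Modulo $\ell^n$, the class $\Theta_0|_{B_0}$ is the Chern class of a line bundle. Since $\dim B_0=1$, this line bundle lifts to all thickenings of $B_0$, hence to a line bundle $M$ on $B$ by the existence theorem \cite[V.6.3]{Knu71}. By proper base change, the extension of $\Theta_0$ agrees with $c_1(M)$ on $B$ modulo $\ell^n$. So both sides of (1) are congruent to the degree of $M$ on the fibers of $B$. As $n$ is arbitrary, (1) follows.

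The point $x$ extends to a section of $B$; let $x_0$ be its closed point. Let $\o$ be the henselian local ring of $B$ at $x_0$ and $\mathfrak p\subset \o$ the ideal of the section. Then $\o/\mathfrak p^n$ is a finite $R$-module. Its rank is the length of $\o_{C,x}/\m_x^n$, and its special fiber is $\o_{B_0,x_0}/\m_{x_0}^n$. Letting $n\to\infty$ we get $\mult_xC\leq\mult_{x_0}B_0=\sum m_i\mult_{x_0}C_i$. \qed

\begin{cor}\label{gen.cor}
Let $X\to S$ be a proper morphism of Noetherian algebraic spaces and $t$ a generization of $s\in S$. If $X_{\bar s}$ has an $\ell$-adic Seshadri class, then so does $X_{\bar t}$.
\end{cor}

Proof. We may assume that $S$ is a scheme and that no point lies strictly between $t$ and $s$. By the Krull--Akizuki theorem, the local ring of $\overline{\{t\}}$ at $s$ is dominated by a DVR whose residue field is finite over $k(s)$. Embed it into a complete DVR with residue field $\overline{k(s)}$ and apply Lemma~\ref{spec.lem}. \qed

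\section{Descent of line bundles}

\begin{defn}\label{rtl.defn}
A normal algebraic space $X$ of finite type over an algebraically closed field has {\it 1-rational singularities} if there is a projective, birational morphism $\pi:Y\to X$ such that $Y$ is smooth and $R^1\pi_*\o_Y=0$. If $R^i\pi_*\o_Y=0$ for all $i>0$, the singularities are {\it rational}. In characteristic 0 these are the usual notions.
\end{defn}

For resolutions in characteristic 0, the next result is in \cite[12.1.4]{KM92}; see also \cite[5.11]{BFFU}. Those proofs use the exponential sequence. We use instead the Picard schemes of the thickened fibers, in the spirit of \cite{Bou78}.

\begin{prop}\label{desc.prop}
Let $\pi:Y\to X$ be a projective morphism of algebraic spaces of finite type over an algebraically closed field $k$. Assume that $\pi_*\o_Y=\o_X$ and $R^1\pi_*\o_Y=0$. Let $M$ be a line bundle on $Y$ that has degree 0 on every curve contracted by $\pi$. Then $M^m$ is the pull-back of a line bundle on $X$ for some $m>0$.
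\end{prop}

Proof. We may assume that $k$ is countable. Let $(A,\m)$ be the local ring of an \'etale chart of $X$ at a closed point $x$. Set $A_n:=A/\m^{n+1}$ and $Y_n:=Y\times_X\spec A_n$.

It is enough to find $m>0$ such that $M^m|_{Y_n}$ is trivial for every $n$. Indeed, by the theorem on formal functions and the Mittag-Leffler property, $M^m$ then has a section over $\spec A$ that does not vanish anywhere on $Y_0$. So $M^m$ is trivial over a neighborhood of $x$. By quasi-compactness one $m$ works for all $x$, and then $\pi_*M^m$ is the required line bundle.

Let $P_n$ be the Picard scheme of $Y_n$. It is locally of finite type and it represents the Picard functor sheafified in the \'etale topology \cite[8.1--8.2]{BLR90}.

\medskip

{\it Claim \ref{desc.prop}.1.} Let $T$ be a smooth, connected $k$-scheme and $f_n:T\to P_n$ a compatible system of morphisms. Then every $f_n$ is constant.

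\medskip

The tangent spaces of $P_n$ are translates of $H^1(Y_n,\o_{Y_n})$. The inverse limit of these groups is the completion of $R^1\pi_*\o_Y$ at $x$, which is 0. So $df_n=0$ for every $n$, and we are done in characteristic 0. In characteristic $p$, each $f_n$ factors uniquely through the relative Frobenius $T\to T^{(p)}$. This gives a compatible system on $T^{(p)}$, and we can repeat the argument. Thus the pull-back of any local function on $P_n$ lies in $\bigcap_e k(T)^{p^e}=k$.

\medskip

{\it Claim \ref{desc.prop}.2.} Let $k'\supset k$ be algebraically closed. Then $\varprojlim P_n(k')$ is countable.

\medskip

Set $A':=\varprojlim (A_n\otimes_kk')$. The homomorphism $A\to A'$ is regular, so $A'$ is a filtered colimit of smooth $A$-algebras by \cite{Pop86}. By the existence theorem, an element $\alpha\in\varprojlim P_n(k')$ comes from a line bundle on $Y_{A'}$. Hence it comes from a line bundle $N$ on $Y_B$, for some smooth $A$-algebra $B$ with a map $B\to A'$. Since $A$ is countable, there are only countably many pairs $(B,N)$ up to isomorphism.

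For each $B$ set $T:=\spec (B/\m B)$. As $T$ is smooth and affine, we can fix compatible isomorphisms $\spec(B\otimes_AA_n)\cong\spec A_n\times T$. Then $N$ defines a compatible system $f_n:T\to P_n$. Let $T'\subset T$ be the component that contains the image of the closed point of $\spec A'$. By (\ref{desc.prop}.1), \'etale locally on $T'$, the restriction of $N$ to $Y_n\times T'$ is the pull-back of a fixed line bundle $N_n$ on $Y_n$. The ring $A_n\otimes k'$ is strictly henselian, so $\alpha=(N_n\otimes k')_n$. Thus $\alpha$ is determined by $(B,N,T')$, proving the claim.

\medskip

Now take $k'$ uncountable. The numerically trivial line bundles form a subgroup scheme $P_n^\tau\subset P_n$ of finite type \cite[Sec.9.6]{Kle05}. For $r\geq n$ the images of $P^\tau_r(k')\to P^\tau_n(k')$ are closed subgroups, so they stabilize to a closed subgroup $Q_n$. The maps $Q_{n+1}\to Q_n$ are surjective. By (\ref{desc.prop}.2) each $Q_n$ is therefore countable, hence finite. So $\varprojlim P_n^\tau(k')=\varprojlim Q_n$ is a countable profinite group, hence it is finite. It contains $(M|_{Y_n})_n$, and we let $m$ be its order. \qed

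\medskip

Let $X$ be proper over an algebraically closed field. A {\it degree function} on $X$ is a homomorphism $\phi$ from the group of 1-cycles to $\q$. It is {\it algebraic} if it is given by an element of $\pic(X)\otimes\q$. For a proper morphism $f:T\to X$ set $f^*\phi:=\phi\circ f_*$.

\begin{lem}\label{deg.lem}
Let $X$ be a normal, connected, proper algebraic space that has 1-rational singularities or is $\q$-factorial. Let $f:T\to X$ be a surjection from a projective variety, and $\phi$ a degree function on $X$. If $f^*\phi$ is algebraic, then so is $\phi$.
\end{lem}

Proof. Let $\pi:Y\to X$ be as in Definition~\ref{rtl.defn}, or the identity if $X$ is $\q$-factorial. Replacing $T$ by a subvariety, we may assume that $f$ is generically finite, of degree $d$. By Chow's lemma and flattening \cite{RG71}, there are a birational morphism $\mu:W\to Y$ from a normal, projective variety and a modification $T'\to T$ such that $T'\to X$ factors through a finite, flat morphism $T'\to W$.

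After scaling $\phi$, its pull-back to $T'$ is given by a line bundle. Let $M$ be a Cartier divisor in the class of its norm on $W$. The preimage of a curve $C\subset W$ is a 1-cycle that pushes forward to $dC$. So the degree function of $M$ is $d\cdot\mu^*\pi^*\phi$.

Since $Y$ is $\q$-factorial, $M_Y:=\mu_*M$ is $\q$-Cartier. The divisor $M-\mu^*M_Y$ is $\mu$-exceptional and numerically $\mu$-trivial. It is therefore 0 by the negativity lemma \cite[3.39]{KM98}, applied \'etale locally on $Y$. Thus $M_Y$ has degree function $d\cdot\pi^*\phi$. By Proposition~\ref{desc.prop} a multiple of $M_Y$ descends to $X$. Every curve in $X$ is the image of a curve in $Y$, so $\phi$ is algebraic. \qed

\section{Projectivity of general fibers}

The following is well known; in characteristic 0 see \cite{Lie68}.

\begin{lem}\label{D.lem}
A smooth, projective variety $T$ over an algebraically closed field satisfies $(D_\ell)$ in each of the following cases.
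\begin{enumerate}
\item The characteristic is 0.
\item $T$ is a product of curves, surfaces and abelian varieties.
\item The $\ell$-adic Tate conjecture for divisors holds for $T$.
\end{enumerate}
\end{lem}

Proof. Let $H$ be ample and $n=\dim T\geq 2$. By the hard Lefschetz theorem \cite{Del80}, the class of a 1-cycle $Z$ is $H^{n-2}\cup\tau$ for a unique $\tau\in H^2(T,\q_\ell(1))$. In each case $\tau$ is a $\q_\ell$-linear combination of divisor classes. In case (1) this is the Lefschetz theorem on $(1,1)$-classes. In case (2) the standard conjecture of Lefschetz type is known \cite[Sec.4]{Kle94}. In case (3), $\tau$ is Galois invariant over a finitely generated field of definition of $T,H$ and $Z$.

If $Z$ is numerically trivial, then $\tau$ is in the kernel of the form $(D\cdot D'\cdot H^{n-2})$ on divisor classes. This form is non-degenerate by the Hodge index theorem, so $\tau=0$. \qed

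\medskip

We can now prove the $\ell$-adic counterpart of \cite[Prop.10]{Kol21}.

\begin{prop}\label{crit.prop}
Let $X$ be a normal, proper algebraic space over an algebraically closed field that has 1-rational singularities or is $\q$-factorial. Assume that the characteristic is 0, or that each component of $X$ is rationally dominated by a variety satisfying $(D_\ell)$. If $X$ has an $\ell$-adic Seshadri class $\Theta$, then $X$ is projective.
\end{prop}

Proof. We may assume that $X$ is connected. Let $X'\to X$ be a birational morphism from a projective variety. There is a dominant rational map $T\dashrightarrow X'$ where $T$ satisfies $(D_\ell)$; in characteristic 0 take a resolution of $X'$. This map is a morphism on an open set $T^\circ$ whose complement has codimension $\geq 2$. By purity, the pull-back of $\Theta$ to $T^\circ$ extends to a class $\Theta_T$ on $T$. By $(D_\ell)$, the class $\Theta_T$ vanishes on numerically trivial 1-cycles. So it has the same degrees as a $\q_\ell$-linear combination of divisors.

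Let $T'$ be a smooth, projective alteration of the closure of the graph of $T\dashrightarrow X'$ \cite{dJ96}, with projections $h:T'\to T$ and $f:T'\to X$. The classes $f^*\Theta$ and $h^*\Theta_T$ agree on a dense, open set. By purity they differ by a $\q_\ell$-linear combination of divisor classes.

Set $\phi(C):=(\Theta\cdot C)$. We have shown that $f^*\phi$ is a $\q_\ell$-linear combination of algebraic degree functions. Since its values are rational, we can apply a $\q$-linear retraction $\q_\ell\to\q$ to the coefficients. So $f^*\phi$ is algebraic, and by Lemma~\ref{deg.lem} so is $\phi$. A line bundle that represents a positive multiple of $\phi$ is ample by Seshadri's criterion. \qed

\begin{lem}\label{strat.lem}
Let $g:X\to S$ be a proper morphism of Noetherian algebraic spaces, $0\in S$ a point and $S^*\subset S$ stable under generization. Assume that $X_s$ is projective for every $s\in S^*$ that specializes to 0. Then the conclusion of Theorem~\ref{gen.thm} holds.
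\end{lem}

Proof. We use Noetherian induction on $S$, which we may take to be reduced. Let $T\subset S$ be an irreducible component with generic point $t$. If $t\notin S^*$, then $T\cap S^*=\emptyset$. If $0\notin T$, we remove $T$ from $U$. In both cases we pass to the union of the other components. Otherwise $X_t$ is projective, so $g$ is projective over a nonempty open subset of $S$ contained in $T$. We take this as a stratum and pass to its complement. \qed

\begin{say}[Proof of Theorems~\ref{dvr.thm} and \ref{gen.thm}]
Let $s\in S^*$ specialize to 0. For every $\ell$ that is invertible at 0, the fiber $X_{\bar 0}$ has an $\ell$-adic Seshadri class. By Corollary~\ref{gen.cor}, so does $X_{\bar s}$. If $s$ has characteristic $p>0$, then so does 0, and we can use the $\ell$ given by (\ref{gen.thm}.3). Thus $X_s$ is projective by Proposition~\ref{crit.prop}, and Lemma~\ref{strat.lem} completes the proof of Theorem~\ref{gen.thm}. Theorem~\ref{dvr.thm} is the case $S=\spec R$, $S^*=\{\eta\}$. \qed
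\end{say}

\begin{say}[Proof of Theorem~\ref{almost.thm}]
We claim that there is an $N$ such that, for $s\in S^*[1/N]$, the fiber $X_s$ is projective whenever $X_{\bar s}$ has a Seshadri class. We prove this for the points of a closed subset $T\subset S^*$, by Noetherian induction. We may assume that $T$ is irreducible, with generic point $t$.

If $t$ has characteristic $p>0$, take $N=p$. If $X_t$ is projective, then so are the fibers over a dense, open subset of $T$, and induction applies to the complement. It remains to consider the case where $t$ has characteristic 0 and $X_t$ is not projective. Then $X_{\bar t}$ has no Seshadri class, by Proposition~\ref{crit.prop}. By Corollary~\ref{gen.cor} no fiber over $T$ has one, so there is nothing to prove.

Now (\ref{almost.thm}.1) follows from the claim, Corollary~\ref{gen.cor} and Lemma~\ref{strat.lem}. In (\ref{almost.thm}.2), the geometric generic fiber of $X'$ has a Seshadri class by Corollary~\ref{gen.cor}. Hence so does $X_{\bar s}$, and the claim applies. \qed
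\end{say}

\section{Numerically equivalent rational curves}

In this section and in Proposition~\ref{flip.prop} we assume that (\ref{equiv.thm}.3) fails. So we have $R$ and $Y$ as there, a numerically trivial 1-cycle $Z$ on $Y_K$, where $K$ is the fraction field of $R$, and a line bundle $L$ on $Y_0$ that has nonzero degree on the specialization of $Z$.

The first step replaces $Z$ by a difference of two rational curves. For this we view a curve that is finite over $\p^1$ as a pencil of 0-cycles.

\begin{prop}\label{hilb.prop}
There are a projective $R$-scheme $\bar V$, an open subscheme $V\subset \bar V$ and disjoint, closed subschemes $\Gamma_1,\Gamma_2\subset V$ isomorphic to $\p^1_R$, such that
\begin{enumerate}
\item $V$ is smooth over $R$ and $V_K$ is geometrically integral, of dimension $\geq 4$,
\item every line bundle on $V_K$ has the same degree on $\Gamma_1$ and on $\Gamma_2$, and
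\item some line bundle on $\bar V_0$ has different degrees on $\Gamma_1$ and on $\Gamma_2$.
\end{enumerate}
\end{prop}

Proof. Write $Z=Z_1-Z_2$ with $Z_j$ effective. Resolve the closures of the components of $Z_j$ \cite{Lip78}, and let $C_j\to Y$ be their disjoint union, each taken as often as its multiplicity. Thus $C_j$ is regular, projective and flat over $R$.

By Hensel's lemma $Y$ has a section. Add to each $C_j$ at least one copy of $\p^1_R$ that is mapped to this section. Choosing the number of copies suitably, we arrange that the generic fibers of $C_1$ and $C_2$ have the same $\chi(\o)$. Choose embeddings $C_j\hookrightarrow\p^r_R$ with $r\geq 2$, and finite morphisms $C_j\to\p^1_R$. The latter are flat. By adjusting these maps on a component $\p^1_R$, we may assume that the two embeddings have the same degree and that the two finite morphisms have the same degree $d\geq 2$.

Set $P:=Y\times_R\p^r_R$, and let $\mathcal H\subset\hilb^d(P/R)$ be the open set of regularly embedded subschemes. It is smooth over $R$, since regular sequences can be lifted. Both $C_j$ and $P\times_R\p^1_R$ are regular and flat over $\p^1_R$. So the fibers of $C_j\to \p^1_R$ are regularly embedded in the fibers of $P$, and we get morphisms
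$$
\gamma_j:\p^1_R\to\mathcal H.
$$
Set $V:=\mathcal H\times\p^3$ and $\bar V:=\hilb^d(P/R)\times\p^3$. Choose two disjoint lines $\iota_j:\p^1_R\to\p^3_R$ and let $\Gamma_j$ be the image of $(\gamma_j,\iota_j)$.

The norm of $L$ along the universal subscheme is a line bundle on $\bar V_0$. Its degree on $\Gamma_j$ is the degree of $L$ on the specialization of $Z_j$. This proves (3). For the rest of the proof we work over $\bar K$. Then $P$ is smooth and connected, of some dimension $n\geq 2$, and $\mathcal H$ is smooth of pure dimension $nd$.

\medskip

{\it Claim \ref{hilb.prop}.4.} The subschemes supported at $\leq d-2$ points have codimension $\geq 2$ in $\mathcal H$.

\medskip

Fix $\xi\in\mathcal H$. At each point of its support choose \'etale coordinates and $n$ equations for $\xi$. Perturb these equations by arbitrary polynomials of large, bounded degree, independently at the different points. The germ of the space of coefficients maps to $\mathcal H$. This map is surjective on tangent spaces, hence smooth. The perturbation can have any 2-jet at one given point, and any 1-jets at two given points. So having length $\geq 3$ at a given point is a condition of codimension $\geq n+2$, and being non-reduced at two given points is a condition of codimension $2n+2$. Letting the points vary proves the claim.

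\medskip

The subschemes supported at exactly $d-1$ points form an irreducible family of dimension $nd-1$. So the reduced subschemes are dense in $\mathcal H$, which gives (1), and the non-reduced ones form an irreducible divisor. Let $\mathcal T$ be the push-forward to $\mathcal H$ of the structure sheaf of the universal subscheme. The discriminant is a section of $(\det\mathcal T)^{-2}$ that vanishes exactly along this divisor. The Hilbert--Chow morphism $\mathcal H\to\sym^dP$ is an open embedding away from it, and $\sym^dP$ is $\q$-factorial. Therefore $\pic(\mathcal H)\otimes\q$ is spanned by $\det\mathcal T$ and by $\pic(\sym^dP)$.

The degree of $\gamma_j^*\mathcal T$ is $\chi(\o_{C_j})-d$, which does not depend on $j$. Next take a line bundle $M$ on $\sym^dP$. By symmetry and the theorem of the cube, its pull-back to $P^d$ is
$$
\textstyle{\bigotimes_i}\, \operatorname{pr}_i^*A\otimes\textstyle{\bigotimes_{i<l}}\, \operatorname{pr}_{il}^*B,
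$$
where $A\in\pic(P)$ and $B$ is a symmetric divisorial correspondence on $P\times P$. Choose a smooth curve $G\to\p^1$, of degree $e$, on which $\gamma_j$ lifts to $(z_1,\dots,z_d):G\to P^d$. Then $\sum_i z_{i*}[G]=e[C_j]$ as 1-cycles on $P$.

The number $b(z,z'):=\deg(z,z')^*B$ is a symmetric, biadditive function of the induced maps $G\to\alb(P)$, and it is 0 if one of them is constant. The sum of the $z_i$ in $\alb(P)$ factors through $\p^1$, so it is constant. Hence $2\sum_{i<l}b(z_i,z_l)=-\sum_ib(z_i,z_i)$. Writing $\Delta:P\to P\times P$ for the diagonal, we get
$$
\deg\gamma_j^*M=(A\cdot C_j)-\tfrac12(\Delta^*B\cdot C_j).
$$
This does not depend on $j$, since $C_1$ and $C_2$ are numerically equivalent on both factors of $P$. Finally $\o_{\p^3}(1)$ has degree 1 on both $\Gamma_j$, proving (2). \qed

\medskip

Next we cut down to dimension 3 and make the normal bundles negative.

\begin{prop}\label{three.prop}
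After replacing $R$ by a DVR that dominates it, there is an integral, projective, flat $R$-scheme $W$ whose generic fiber is a smooth, geometrically connected 3-fold, and there are disjoint, closed subschemes $\Gamma_1,\Gamma_2\cong\p^1_R$ in the smooth locus of $W/R$, such that
\begin{enumerate}
\item $\Gamma:=\Gamma_1\cup\Gamma_2$ is the zero scheme of two sections $y_1,y_2$ of a line bundle $D$, and $(D\cdot\Gamma_1)=(D\cdot\Gamma_2)=-a<0$,
\item every line bundle on $W_{\bar K}$ has the same degree on $\Gamma_1$ and on $\Gamma_2$, and
\item some line bundle on $W_0$ has different degrees on $\Gamma_1$ and on $\Gamma_2$.
\end{enumerate}
\end{prop}

Proof. Start with Proposition~\ref{hilb.prop}. Set $v:=\dim V_K$, let $H$ be ample on $\bar V$, and let $N$ be the normal bundle of $\Gamma$ in $V$. By (\ref{hilb.prop}.2) and adjunction, $h:=(H\cdot\Gamma_j)$ and $\nu:=\deg N|_{\Gamma_j}$ do not depend on $j$. Choose $m\gg1$. Then $I_\Gamma(mH)$ is globally generated, and its sections generate the 1-jets of $N^\vee(mH)$ on the special fiber of $\Gamma$.

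Let $s_1,\dots,s_{v-3},y_1,y_2$ be generic sections of $I_\Gamma(mH)$. That is, we take linear combinations of a set of generators with indeterminate coefficients $u$, and replace $R$ by the localization of $R[u]$ at the generic point of its special fiber. We continue to write $V_K$ for the generic fiber before this extension.

The sections define a map $\o_\Gamma^{v-1}\to N^\vee(mH)$. By a dimension count on the special fiber, the first $v-3$ columns are everywhere independent and the determinant has only simple zeros. So its zero scheme $\Sigma$ is \'etale over $R$, and it has degree $(v-1)mh-\nu$ on each $\Gamma_j$.

Thus $W':=(s_1=\cdots=s_{v-3}=0)\subset \bar V$ is smooth of relative dimension 3 along $\Gamma$. On $W'$, the $y_i$ generate $I_\Gamma$ at the points of $\Gamma\setminus\Sigma$. At a point of $\Sigma$ there are \'etale coordinates $x,z_1,z_2$ such that
$$
I_\Gamma=(z_1,z_2)\quad\mbox{and}\quad (y_1,y_2)=(z_1,xz_2).
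$$
Let $\Gamma'\subset W'$ be the residual subscheme to $\Gamma$ in $(y_1=y_2=0)$; near $\Sigma$ it is $(z_1=x=0)$. Let $W''\to W'$ be its blow-up, with exceptional divisor $E$, and set $D:=mH-E$. The $y_i$ become sections of $D$. In the chart $z_1=xz'$ they generate $(z',z_2)$, and in the other chart they have no common zero. So their zero scheme is the birational transform of $\Gamma$, which we again call $\Gamma$, and $W''$ is smooth over $R$ along it. Moreover $(E\cdot\Gamma_j)=(v-1)mh-\nu$, so
$$
(D\cdot\Gamma_j)=\nu-(v-2)mh<0.
$$

Let $W^\circ$ be the generic fiber of $W'\cap V$ and $\Gamma^\circ:=\Gamma'\cap W^\circ$. Since the coefficients are indeterminates, $W^\circ\setminus\Gamma$ and $\Gamma^\circ\setminus\Gamma$ are localizations of total spaces of vector bundles over $V_K\setminus\Gamma$. Together with the local description along $\Gamma$, this shows that $W^\circ$ and $\Gamma^\circ$ are regular and integral. As $\Gamma$ has codimension 2, it also shows that $\pic(V_K)\to\pic(W^\circ)$ is surjective.

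Hence the blow-up $\tilde W^\circ$ of $W^\circ$ along $\Gamma^\circ$ is regular, and its Picard group is generated by $\pic(V_K)$ and $E$. Line bundles on open subsets of $\tilde W^\circ$ extend. So every line bundle on a neighborhood of $\Gamma$ in $\tilde W^\circ$ has the same degree on $\Gamma_1$ and on $\Gamma_2$. Taking norms, this remains true after any finite field extension. Also, $\tilde W^\circ$ has a smooth rational point, so it is geometrically integral. Replace $W''$ by the closure of $\tilde W^\circ$; this changes nothing near $\Gamma$.

It remains to resolve the generic fiber $W''_\eta$. By \cite{CP09}, after a finite extension there is a projective, birational morphism $\tilde W\to W''_\eta$ from a smooth 3-fold that is an isomorphism over the smooth locus. Let $U\subset W''$ be the smooth locus over $R$. Embed $\tilde W$ into $\p(\mathcal E)$, where $\mathcal E$ is the push-forward of a relatively very ample line bundle. Then $\mathcal E$ is invertible on $U_\eta$, and $U$ is regular. So $\mathcal E$ extends to a coherent sheaf $\mathcal E'$ on $W''$ that is invertible on $U$. Let $W\subset\p(\mathcal E')$ be the closure of $\tilde W$. Since $W\to W''$ is an isomorphism over $U$, (1) and (2) hold. Property (3) follows by pull-back from $\bar V_0$. \qed

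\section{Flipping one of the curves}

Hironaka's examples \cite[App.B]{Har77} are non-projective because they carry an effective, numerically trivial 1-cycle. We create such a cycle on the generic fiber by flipping $\Gamma_1$ while leaving $\Gamma_2$ alone.

\begin{prop}\label{flip.prop}
Let $R$ be as in Proposition~\ref{three.prop}. There is a proper, flat $R$-scheme $X$ such that $X_0$ is projective and $X_{\bar K}$ is a non-projective 3-fold with rational singularities.
\end{prop}

Proof. Let $B$ be ample on $W$. By (\ref{three.prop}.2) we may assume that $(B\cdot\Gamma_j)=\lambda a$ for an integer $\lambda>0$ and $j=1,2$. We first show that $A:=B+\lambda D$ is semiample.

For $q\gg1$ we claim that $H^i(W,qB+jD)=0$ for $i>0$ and $-1\leq j\leq q\lambda$. For $j=-1,0$ this is Serre vanishing. For larger $j$ set $M:=qB+jD$. The Koszul sequence
$$
0\to\o_W(M-2D)\to\o_W(M-D)^{2}\to I_\Gamma(M)\to 0
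$$
and induction show that $I_\Gamma(M)$ has no higher cohomology. Neither does $M|_\Gamma$, as its degree is $\geq 0$. This proves the claim. Taking $j=q\lambda$, we also see that $qA$ has a section that vanishes nowhere on $\Gamma$. The sections $y_i^{q\lambda}\cdot H^0(W,qB)$ have no base points outside $\Gamma$. So $qA$ is globally generated.

Let $c:W\to\bar W$ be the Stein factorization of the resulting morphism. If a curve in a fiber of $W/R$ is not contained in $\Gamma$, then $D$ has degree $\geq 0$ on it, so $A$ has positive degree. Hence $c$ contracts $\Gamma_1,\Gamma_2$ to disjoint sections $w_1,w_2$, and it is an isomorphism elsewhere.

Let $\sigma:\hat W\to W$ be the blow-up of $\Gamma_1$, with exceptional divisor $F$. Then $\psi:=(y_1{:}y_2)$ is a morphism $\hat W\setminus\Gamma_2\to\p^1_R$, and $(\sigma,\psi)$ identifies $F$ with $\Gamma_1\times\p^1$. Near $F$ we have $\o(F)\cong\sigma^*D\otimes\psi^*\o(-1)$. So, for the rulings $F_1=\Gamma_1\times\{\mbox{point}\}$ and $F_2=\{\mbox{point}\}\times\p^1$,
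$$
(F\cdot F_1)=-a\quad\mbox{and}\quad (F\cdot F_2)=-1.
\eqno{(\ref{flip.prop}.1)}
$$
Take the Stein factorization of $(c\circ\sigma,\psi):\hat W\setminus\Gamma_2\to(\bar W\setminus w_2)\times\p^1$, and glue it to $W\setminus\Gamma_1$ along $W\setminus\Gamma$. We get an integral scheme $X$, proper over $\bar W$, and a projective morphism $\rho:\hat W\to X$ with $\rho_*\o_{\hat W}=\o_X$. It is an isomorphism outside $F$, and it contracts the rulings $F_1$, mapping $F$ onto $\Gamma^+\cong\p^1_R$.

By (\ref{flip.prop}.1), $\o_F(-nF)$ has degree $\geq 0$ on $F_1$ for every $n\geq 0$. The theorem on formal functions gives $R^i\rho_*\o_{\hat W}=0$ for $i>0$. In particular, $X_{\bar K}$ has rational singularities.

Let $M$ be a line bundle on $X_{\bar K}$. Write $\rho^*M=\sigma^*M'+nF$ with $M'\in\pic(W_{\bar K})$. Intersecting with the two rulings gives $(M'\cdot\Gamma_1)=na$ and $(M\cdot\Gamma^+)=-n$. By (\ref{three.prop}.2),
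$$
a(M\cdot\Gamma^+)+(M\cdot\Gamma_2)=-(M'\cdot\Gamma_1)+(M'\cdot\Gamma_2)=0.
$$
So $M$ is not ample, and $X_{\bar K}$ is not projective.

Now consider the geometric special fibers. A suitable linear combination of $B$ and of the line bundle in (\ref{three.prop}.3) is a line bundle $L'$ with $(L'\cdot\Gamma_1)<0<(L'\cdot\Gamma_2)$. By (\ref{flip.prop}.1), the line bundle
$$
a\,\sigma^*L'+(L'\cdot\Gamma_1)F
$$
on $\hat W_{\bar 0}$ has degree 0 on $F_1$, and positive degree on $F_2$ and on $\Gamma_2$. Since $\hat W$ and $X$ are flat over $R$ and $R^i\rho_*\o_{\hat W}=0$ for $i>0$, Proposition~\ref{desc.prop} applies to $\hat W_{\bar 0}\to X_{\bar 0}$. So a multiple of this line bundle descends to $X_{\bar 0}$, where it has positive degree on $\Gamma^+$ and on $\Gamma_2$. These are the only curves contracted by $X_{\bar 0}\to\bar W_{\bar 0}$, so this morphism is projective. As $\bar W_0$ is projective, so is $X_0$. \qed

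\begin{say}[Proof of Theorem~\ref{equiv.thm}]
Clearly (\ref{equiv.thm}.2) implies (\ref{equiv.thm}.1).

Assume that (\ref{equiv.thm}.3) fails, and let $X\to\spec R$ be given by Proposition~\ref{flip.prop}. It is obtained by base change from a proper morphism $X_S\to S$, where $S$ is the spectrum of a finitely generated $\f_p$-subalgebra of $R$. We may assume that $\rho:\hat W\to X$ is also defined over $S$. The fiber over the image of the closed point of $\spec R$ is projective, while the generic fiber is not. By generic flatness and base change for $\rho$, there is a dense, open $S^*\subset S$ over which $X_S$ is flat and its geometric fibers have rational singularities. So (\ref{equiv.thm}.1) fails.

Next assume (\ref{equiv.thm}.3). By Lemma~\ref{strat.lem}, in order to get (\ref{equiv.thm}.2) it is enough to prove Theorem~\ref{dvr.thm}, without (\ref{dvr.thm}.3), for $R$ of characteristic $p$. We may assume that $R$ is complete with algebraically closed residue field. After a finite extension of the fraction field $K$ and passing to a component, we may also assume that $X$ is integral and flat over $R$, and that $X_{\bar K}$ is connected. Let $L$ be ample on $\red X_0$. By Lemma~\ref{spec.lem} it gives a Seshadri class on $X_{\bar K}$; let $\phi$ be its degree function.

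By Chow's lemma and \cite[6.5]{dJ96}, after a further finite extension there is a surjection $f:Y\to X$ with $Y$ as in (\ref{equiv.thm}.3). Let $Z$ be a numerically trivial 1-cycle on $Y_{\bar K}$, defined over a finite extension $K'/K$, and let $Z_0$ be its specialization. By (\ref{spec.lem}.1), $f^*\phi(Z)=(f^*L\cdot Z_0)$. The push-forward of $Z$ to $Y_K$ is numerically trivial, and it specializes to $[K':K]\,Z_0$. So $f^*\phi(Z)=0$ by (\ref{equiv.thm}.3). Hence $f^*\phi$ is algebraic. By Lemma~\ref{deg.lem} so is $\phi$, and $X_{\bar K}$ is projective by Seshadri's criterion.

Finally, the Tate conjecture for divisors on surfaces over finite fields of characteristic $p$ implies the same conjecture for all smooth, projective varieties over finitely generated fields of characteristic $p$. This is due to de~Jong, Morrow and Ambrosi; see \cite[Sec.1.2]{Amb18}. In that case every smooth, projective variety in characteristic $p$ satisfies $(D_\ell)$, by Lemma~\ref{D.lem}. Taking alterations, we see that (\ref{gen.thm}.3) always holds, and Theorem~\ref{gen.thm} gives (\ref{equiv.thm}.2). \qed
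\end{say}

\end{document}
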